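\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\md}{\mathsf d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{Automatic $n$-dimensional recurrences\\
over finite semigroups and finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask which algebraic structures force a recurrence on $\N^n$ with
automatic data to have an automatic solution. This was known for
products over finite $p$-groups and over commutative monoids. We prove
that all recurrences over a finite semigroup are $p$-automatic if and
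only if its subgroups are $p$-groups. In particular, aperiodic
semigroups give automatic arrays in every base. For a finite group,
ring or quasigroup, with arbitrary further operations, the exact
condition is that the algebra is nilpotent and its order is a power
of $p$. This follows from a criterion for all finite algebras that
omit the semilattice type of tame congruence theory. There are two
obstructions: counting modulo another prime, and a polynomial that
switches between two inputs. The positive results hold in every
dimension when at most one predecessor coordinate takes both signs.
Both obstructions occur in dimension two, with boundary data that are
constant outside a finite set. A switch makes automaticity
undecidable, and every finite group that is not nilpotent has one.
The proofs use an exchange argument for paths of predecessors.
\end{abstract}

\section{Introduction and statements}\label{sec:intro}

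Pascal's triangle modulo a prime $p$ is $p$-automatic, so a finite
automaton can read its entries from the base-$p$ digits of the row and
column numbers. A recurrence with an arbitrary rule on a finite
alphabet can instead simulate a Turing machine \cite{PrunescuU}. We
ask which algebraic properties of the rule separate these two
behaviours.

Successive papers have enlarged the class of rules known to give
automatic arrays. Allouche, von Haeseler, Peitgen, Petersen and Skordev
\cite{AHPPS} treat linear cellular automata over $\Z/m\Z$.
G\"utschow, Nesme and Werner \cite{GNW} treat abelian groups, and
Prunescu \cite{Prunescu} treats affine rules over finite fields.
Rowland and Yassawi \cite{RY} allow automatic initial conditions.
The two most general results are those of Nesme \cite{Nesme}, for
cellular automata over finite commutative monoids, and of Dumitru and
Prunescu \cite{DP}, for products of endomorphisms of finite $p$-groups
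in any dimension.

We give necessary and sufficient conditions.
Theorem~\ref{thm:semigroups} classifies all finite semigroups.
Theorem~\ref{thm:algebras} classifies all finite algebras that omit
one of the five local types of Hobby and McKenzie \cite{HM}. This
class includes every algebra that has a group operation. The
classification is not complete for arbitrary finite algebras, and
Section~\ref{sec:questions} describes the remaining case.

The difficulty is that reduction to a quotient no longer leaves a
recurrence with constant coefficients. A value may have to be fetched
along a path of predecessors whose turns depend on the quotient array.
Such paths need not be automatic. However, reordering the steps of a
path does not change its endpoint. Theorem~\ref{thm:walker} uses this
to show that, under our hypotheses, each path has a bounded number of
periodic pieces. A version of Dekking's theorem \cite{Dekking} then
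computes the endpoint.

The only result taken from \cite{DP}, apart from existence and
uniqueness of solutions, is the linear case over $\F_p$. Induction
through quotients is used for cellular automata by Moore \cite{Moore}
and Pivato \cite{Pivato}, and in \cite{DP}. Evaluation along the ideals
of a monoid appears in the study of circuits \cite{BMPT}. Nesme uses
semilinear sets of paths in the commutative aperiodic case.
Comparing two specializations of one polynomial is a standard method
for studying nilpotence \cite{Kearnes}.

Fix an integer base $k\ge2$. We use the geometric setting of \cite{DP}.
The predecessor set $P\subset\Z^n$ is finite and nonempty, and each
of its vectors has a positive first nonzero coordinate. Put
\[
 d_i=\max\bigl(0,\max_{v\in P}v_i\bigr),\qquad
 I=(d_1,\ldots,d_n)+\N^n,\qquad C=\N^n\setminus I.
\]
A coordinate is \emph{mixed} if it takes both signs on $P$.
\emph{Throughout, at most one coordinate is mixed.} This is no
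restriction for $n\le2$. With two mixed coordinates, automaticity can
fail even for linear rules over $\F_p$ \cite[Section~8]{DP}.

A \emph{finite algebra} $A$ is a finite nonempty set with a family of
operations. A \emph{polynomial} is a composition of these operations,
projections and constants.

\begin{definition}\label{def:recurrence}
A \emph{recurrence over $A$} is a finite system
\begin{equation}\label{eq:recurrence}
\begin{aligned}
 a_i(x)&=f_i\bigl(a_{j_1}(x-v_1),\ldots,a_{j_m}(x-v_m),b(x)\bigr)
       &&(x\in I),\\
 a_i(x)&=c_i(x)&&(x\in C).
\end{aligned}
\end{equation}
Here $f_i$ is a polynomial, and the list of indices $j_t$ and vectors
$v_t\in P$ may depend on $i$. The additional sequence $b$ is a tuple
of $k$-automatic arrays $\N^n\to A$, and each $c_i$ is the restriction
of such an array. The algebra \emph{preserves $k$-automaticity} if
every recurrence over it, in every dimension, has a $k$-automatic
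solution.

A recurrence is \emph{elementary} if $n=2$, $P\subset\N^2$, there is
no additional sequence, and each $c_i$ is constant outside a finite set.
\end{definition}

Cellular automata on $\Z^r$ fit this definition. Write each space
coordinate as a difference of two nonnegative coordinates, and reach
a neighbour by increasing one of them. No coordinate is then mixed.

\begin{theorem}[Finite semigroups]\label{thm:semigroups}
For a finite semigroup $S$, the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ preserves $k$-automaticity.
\item[(b)] The recurrence $a(m,n)=a(m-1,n)\,a(m,n-1)$ has a
$k$-automatic solution for every constant boundary value in $S$.
\item[(c)] The base $k$ is a power of every prime that divides the
order of a subgroup of $S$.
\end{enumerate}
\end{theorem}

Subgroups need not share an identity element. Condition (c) says that
either $S$ is \emph{aperiodic}, meaning that all its subgroups are
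trivial, or $k$ is a power of a prime $p$ and all subgroups are
$p$-groups. The theorem also covers rules
$a(x)=\prod_j\alpha_j(a(x-v_j))\,b(x)$ with endomorphisms $\alpha_j$.
Indeed, the arrays $\alpha\circ a$, for $\alpha\in\operatorname{End}(S)$,
satisfy a system of plain products. Thus it contains both
\cite[Theorem~1.6]{DP} and \cite[Theorem~3]{Nesme}.

For general operations there is a second obstruction.

\begin{definition}\label{def:switch}
A \emph{switch} in $A$ consists of distinct elements $0,1$, a
polynomial $s(z_1,z_2,y)$ in which $y$ is a tuple of variables, and
two tuples $y_1,y_2$ such that
\[
 s(z_1,z_2,y_1)=z_1,\qquad s(z_1,z_2,y_2)=z_2
 \qquad(z_1,z_2\in\{0,1\}).
\]
\end{definition}

Each minimal nonzero congruence of a finite algebra has unary, affine,
Boolean, lattice or semilattice type. A congruence of affine type has
a prime characteristic. Section~\ref{sec:traces} recalls these notions.
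The \emph{types} and \emph{primes} of $A$ are the types and
characteristics that occur in the quotients of $A$, including $A$ itself.

\begin{theorem}[Algebras without semilattice type]\label{thm:algebras}
For a finite algebra $A$ that omits the semilattice type, the
following are equivalent.
\begin{enumerate}
\item[(a)] $A$ preserves $k$-automaticity.
\item[(b)] Every elementary recurrence over $A$ has a $k$-automatic
solution.
\item[(c)] No quotient of $A$ has a switch, and $k$ is a power of
every prime of $A$.
\end{enumerate}
The implications $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow
\mathrm{(c)}$ hold for every finite algebra.
\end{theorem}

A \emph{Mal'cev polynomial} satisfies $\md(x,y,y)=\md(y,y,x)=x$.
Groups, rings, modules and quasigroups have one, and keep it when
operations are added. Nilpotence for these algebras is recalled in
Section~\ref{sec:malcev}. It has its usual meaning for groups and rings.

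\begin{corollary}[Mal'cev algebras]\label{cor:malcev}
A finite algebra $A$ with a Mal'cev polynomial preserves
$k$-automaticity if and only if it is nilpotent and $k$ is a power of
every prime divisor of $|A|$.
\end{corollary}

For example, the operations $x+y$ and $pxy$ on $\Z/p^e\Z$ form a
nilpotent ring. Hence every polynomial rule whose nonlinear
coefficients are divisible by $p$ gives $p$-automatic arrays modulo
$p^e$. In the other direction, $(\F_p,+)$ together with any one
nonaffine operation does not preserve $p$-automaticity.

\begin{theorem}[Undecidability]\label{thm:undecidable}
Suppose $A$ has a switch. There is a fixed elementary system of rules
over $A$ for which it is undecidable whether given boundary data,
constant outside a finite set, have a $k$-automatic solution.
Every finite group that is not nilpotent has a switch.
\end{theorem}

Finally, consider recurrences over a free monoid $\Sigma^*$, with
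automatic data taking finitely many values. Their solutions are arrays
of words $W_i(x)$.

\begin{corollary}[Arrays of words]\label{cor:words}
Let $L\subset\Sigma^*$ be regular and let $p$ be prime. The sets
$\{x:W_i(x)\in L\}$ are $p$-automatic for all such recurrences with
$p$-automatic data if and only if $L$ is definable in first-order
logic with order and quantifiers that count modulo $p$. The
corresponding property holds in every base if and only if $L$ is
star-free.
\end{corollary}

\section{Paths and elementary constructions}\label{sec:paths}

From now on, automatic means $k$-automatic. Semilinear sets are
automatic, as is every set defined by a first-order formula from
addition and automatic sets \cite{BHMV}. We use this closure property
without further comment. Bases $p$ and $p^e$ give the same automatic
sets.

\subsection{Nodes, paths and heights}

Associate a directed graph with \eqref{eq:recurrence}. Its vertices
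are the indices $i$. Each argument $a_j(x-v)$ of $f_i$ gives an edge
$e$ from $i$ to $j$, with offset $v_e=v$. A \emph{node} is a pair
$\nu=(i,x)$, and we write $a(\nu)=a_i(x)$ and $\nu e=(j,x-v_e)$.
The node is \emph{interior} if $x\in I$ and is a \emph{boundary node}
if $x\in C$. A function of nodes is automatic if it is automatic in
$x$ for each $i$.

A \emph{path} from an interior node $\nu$ is a possibly empty walk
$\omega=e_1\cdots e_\ell$ in the graph such that all nodes
$\nu e_1\cdots e_t$ are interior. Some linear form with positive
integer coefficients is positive on $P$ \cite[Section~2.4]{DP}.
Therefore only finitely many paths start at each node, the solution
exists and is unique, and we can argue by induction from the nodes
$\nu e$ to $\nu$.

If coordinate $j$ is mixed, the \emph{height} of $(i,x)$ is $x_j-d_j$.
All other coordinates are monotone along a walk. Consequently,
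\begin{equation}\label{eq:height}
 \text{a walk between interior nodes is a path if all its heights
 are nonnegative.}
\end{equation}
If no coordinate is mixed, conditions on heights are to be omitted.

\subsection{Products along lines and sums over paths}

The first lemma is Dekking's theorem \cite{Dekking} with parameters.

\begin{lemma}[Running products]\label{lem:products}
Let $M$ be a finite monoid and let $u:\N^n\times\N\to M$ be automatic.
Then $(x,m)\mapsto u(x,0)u(x,1)\cdots u(x,m-1)$ is automatic.
\end{lemma}
\begin{proof}
Take an automaton $(Q,q_0,\delta,\tau)$ for $u$ that reads most
significant digits first. Write $x$ and $m$ with $\ell$ digits, and let
$u_q(x,j)$ be the output from state $q$ on the $\ell$-digit word for
$(x,j)$. Define maps $Q\to M$ by the ordered products
\[
 B(q)=\prod_{j<k^\ell}u_q(x,j),\qquad R(q)=\prod_{j<m}u_q(x,j).
\]
For $\ell=0$ they are $\tau$ and $1$. Adding a leading digit $(\xi,c)$
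to $(x,m)$ replaces them by
\[
 B'(q)=\prod_{t<k}B\bigl(\delta(q,(\xi,t))\bigr),\qquad
 R'(q)=\Bigl(\prod_{t<c}B\bigl(\delta(q,(\xi,t))\bigr)\Bigr)
        R\bigl(\delta(q,(\xi,c))\bigr).
\]
Thus the pairs $(B,R)$ are the states of a finite automaton reading
least significant digits first. Its output $R(q_0)$ is the required
product.
\end{proof}

The next statement is the case $G=\F_p^s$ of \cite[Theorem~1.6]{DP}.

\begin{theorem}[Linear recurrences]\label{thm:linear}
Let $A_v$, for $v\in P$, be $s\times s$ matrices over $\F_p$, and let
$b:\N^n\to\F_p^s$ be $p$-automatic. The array that vanishes on $C$ and
satisfies $a(x)=\sum_vA_va(x-v)+b(x)$ on $I$ is $p$-automatic.
\end{theorem}

\begin{lemma}[Finding and counting paths]\label{lem:paths}
Let $T$ be an automatic set of interior nodes.
\begin{enumerate}
\item[(i)] The set of nodes from which some path ends in $T$ is automatic.
\item[(ii)] Suppose $k$ is a power of $p$. Let $\Theta$ be a morphism
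from words of edges to a finite monoid, and let $M$ be an element of
that monoid. The number modulo $p$ of paths $\omega$ from $\nu$ to $T$
with $\Theta(\omega)=M$ is an automatic function of $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix vertices $i,j$. Consider the words $\#^h\omega$, where $\omega$
is a walk from $i$ to $j$ whose heights, starting at $h$, remain
nonnegative. One counter suffices to recognize them, so they form a
context-free language. By Parikh's theorem \cite{Parikh}, the pairs
formed by $h$ and the total offset of $\omega$ form a semilinear set.
By \eqref{eq:height}, existence of a path from $(i,x)$ to $(j,y)$ is a
semilinear condition on $(x,y)$. Now quantify over $(j,y)\in T$.

(ii) Denote the number by $n_M(\nu)$, and put $n_M=0$ at boundary
nodes. Splitting off the first edge gives
\[
 n_M(\nu)=\mathbf1_{M=1}\mathbf1_{\nu\in T}
   +\sum_e\ \sum_{M':\,\Theta(e)M'=M}n_{M'}(\nu e)
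\]
at interior nodes. Theorem~\ref{thm:linear} applies to this system.
\end{proof}

\section{Walkers with a bounded number of periodic pieces}\label{sec:walkers}

A \emph{walker} has a finite set $Q$ of states, each assigned to a
vertex of the graph. At a pair $(\sigma,x)\in Q\times I$, it either
stops or makes one specified move. A move follows an edge $e$ from the
vertex of $\sigma$, with $x-v_e\in I$, and leads to $(\sigma',x-v_e)$,
where $\sigma'$ is a state at the other end of $e$. The triple
$(\sigma,e,\sigma')$ is the \emph{transition} of this move. The walker
is \emph{automatic} if its action is an automatic function of $x$ for
each $\sigma$.

A \emph{run} is a sequence of consecutive moves. A \emph{route} is a
walk in the graph on $Q$ formed by all transitions that occur. Every
run follows a route, but a route need not be followed by any run.
The \emph{word} of a run or route is its sequence of edges. A run or
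route is \emph{closed} if its first and last states agree.

\begin{definition}\label{def:sorted}
A \emph{rearrangement} of a closed run from $(\sigma,x)$ is a closed
route at $\sigma$ that uses each transition as often as the run does,
and whose word is a path from the first node of the run. This path
ends at the same node as the run.

A \emph{fork} is a pair of routes $\xi_1,\xi_2$ from one state, with
words $ue_1$ and $ue_2$, where $e_1\ne e_2$. Write $\xi_1\to\xi_2$ if
some closed run beginning with $\xi_1$ has a rearrangement beginning
with $\xi_2$. The walker is \emph{sorted} if no fork satisfies both
$\xi_1\to\xi_2$ and $\xi_2\to\xi_1$.
\end{definition}

\begin{theorem}[Sorted walkers]\label{thm:walker}
For a sorted walker there is an integer $R$ such that the word of
every run has the form $w_1^{m_1}\cdots w_R^{m_R}$ with $|w_t|\le R$.
If the walker is also automatic, then for all states $\sigma,\sigma'$
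the set
\[
 \{(x,y):\text{the walker started at }(\sigma,x)
          \text{ stops at }(\sigma',y)\}
\]
is automatic.
\end{theorem}
\begin{proof}
Let $D\ge1$ bound the change of height along an edge, and put
\[
 K=|Q|,\quad \Pi=K!,\quad L=K+\Pi+1,\quad
 B=L+K(K+1),\quad H=(B+K)D.
\]
Below, a bounded quantity has a bound independent of the run.

\textit{Step 1: a break in periodicity gives a fork.}
Consider a run with states $\sigma_0,\ldots,\sigma_\ell$ and edges
$e_0,\ldots,e_{\ell-1}$. Call $t$ a \emph{break} if $K\le t<\ell-\Pi$
and $e_t\ne e_{t+\Pi}$. Its \emph{window} consists of the $L$ moves
numbered $t-K,\ldots,t+\Pi$.

Two of the states $\sigma_{t-K},\ldots,\sigma_t$ agree, say
$\sigma_s=\sigma_{s+r}$ with $1\le r\le K$. Since $r$ divides $\Pi$
and $e_t\ne e_{t+\Pi}$, there is a least $j\ge s$ with
$e_j\ne e_{j+r}$, and $j+r\le t+\Pi$. The moves $s,\ldots,j$ and the
moves $s+r,\ldots,j+r$ form a fork. Both of its routes lie in the window.

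\textit{Step 2: rearranging a long closed run.}
Let $\rho$ be a closed run at $\sigma$, with set of transitions
$\Gamma$. Suppose that $\rho$ uses each of them at least $2B$ times
and that both its ends have height at least $H$. Let $\xi$ be a route
in $\Gamma$ from $\sigma$, of length at most $L$. We claim that $\rho$
has a rearrangement beginning with $\xi$.

The graph $\Gamma$ is strongly connected. Hence $\xi$ extends to a
closed route $\beta$ in $\Gamma$, of length at most $B$, that visits
every state of $\Gamma$ after completing $\xi$. Remove two copies of
$\beta$ from the multiset of transitions of $\rho$. The remaining
multiset has equal indegree and outdegree at each state, so it is a
union of cycles of length at most $K$. Insert these cycles into
$\beta\beta$. Those whose total change of height is nonnegative go
into the first copy, after $\xi$. The others go into the second copy.

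In the first part, the height is at least the initial height minus
$(B+K)D$. Reading the second part backwards shows that its heights
are at least the final height minus $(B+K)D$. All heights are therefore
nonnegative, and \eqref{eq:height} proves the claim.

\textit{Step 3: the number of high breaks is bounded.}
Call a break \emph{high} if all nodes in its window have height at
least $H$. Suppose a run has sufficiently many high breaks. By the
pigeonhole principle and Ramsey's theorem, they have disjoint windows
$W_0,\ldots,W_{2B+2}$, in this order, with two properties. The windows
have the same sequence of transitions. Also, the set $\Gamma$ of
transitions used from the beginning of $W_s$ to the beginning of $W_t$
is the same for all $s<t$.

Take a fork $\xi_1,\xi_2$ in the common window. Let $\rho$ be the part
of the run from the start of $\xi_1$ in $W_0$ to the corresponding
place in $W_{2B+1}$. It is closed and begins with $\xi_1$. It uses only
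transitions in $\Gamma$, and it uses each at least $2B$ times. Since
$\xi_2$ lies in $\Gamma$, Step 2 gives $\xi_1\to\xi_2$. By symmetry
$\xi_2\to\xi_1$, contrary to the hypothesis. If no coordinate is mixed,
this bounds the number of all breaks, and Step 4 is not needed.

\textit{Step 4: the other breaks lie in a strip.}
Let $t<t'$ be consecutive breaks, neither of them high. Write $h_j$
for the height before move $j$. Then $h_t,h_{t'}<H+LD$. Since
$e_j=e_{j+\Pi}$ for $t<j<t'$, the difference $h_{j+\Pi}-h_j$ is constant
for $t<j\le t'$. On this interval the height is monotone in each
residue class modulo $\Pi$. Thus
\[
 h_j<H':=H+(L+\Pi)D\qquad(t\le j\le t').
\]
Together with Step 3, this splits the run into a bounded number of
parts. Each part is a single move, contains no break, or stays below
height $H'$.

A part of the last kind is a run of a second walker, with states
$(\sigma,h)$ for $0\le h<H'$. It copies a move of the first walker when
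$h$ is the true height and the new height is below $H'$, and otherwise
stops. Its forks, closed runs and rearrangements project to those of
the first walker, so it is sorted. Its states record the height, so
Step 2 holds for it with no assumption on heights. Step 3, with the
constants of the second walker, therefore bounds the number of all its
breaks.

A part with no break has period $\Pi$ after at most $K$ letters. It is
thus a power of a word of length $\Pi$, with a bounded number of
further letters. The same applies between the breaks of the second
walker. This proves the first assertion.

\textit{Step 5: computing the endpoint.}
Let $w$ be a word with total offset $v_w$. For $x\in I$, define a
partial map $g_w(x)$ on $Q$ as follows. If the walker started at
$(\sigma,x)$ begins by following $w$, send $\sigma$ to the state reached
after these moves. For $x\notin I$, use the empty map. The function
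$(x,j)\mapsto g_w(x-jv_w)$ is automatic. Apply
Lemma~\ref{lem:products} in the monoid of partial maps. It shows that
the pairs $(x,m)$ for which the walker from $(\sigma,x)$ follows $w^m$
and reaches $\sigma'$ form an automatic set. Concatenate $R$ such
conditions, quantify over the exponents, and require a stop at the end.
A finite union over the words and intermediate states gives the
stated set.
\end{proof}

\section{Two planar obstructions}\label{sec:obstructions}

\subsection{Counting modulo another prime}

The first obstruction is known \cite{AHPPS}. We include a short proof.

\begin{lemma}\label{lem:pascal}
Let $q$ be prime. If $\binom{m+n}{m}\bmod q$ is $k$-automatic, then
$k$ is a power of $q$.
\end{lemma}
\begin{proof}
The set of $t\ge1$ such that $q$ divides $\binom tm$ for all $0<m<t$
is definable from this array. It is the set of powers of $q$, which is
$q$-automatic and not eventually periodic. By Cobham's theorem
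\cite{BHMV}, the bases $k$ and $q$ have a common power.
\end{proof}

\subsection{Iteration with a switch}

\begin{proposition}\label{prop:orbit}
Suppose $A$ has a switch. Let $F$ be an injective partial function on
$\N$, with $F(c)>c$ for $c>0$ in its domain. Suppose the points
$(F(c),c)$ form a finite union of rays $x+\N v$, where $v_1>0$ and
$v_2>x_2$. There is an elementary system of rules over $A$ with the
following property. From each sufficiently large $c_0$ outside the
image of $F$, one can compute boundary data that are constant outside
a finite set. The solution is automatic if the orbit
$\{c_0,F(c_0),\ldots\}$ is finite, and is not automatic if the orbit is
not automatic.
\end{proposition}
\begin{proof}
Add the diagonal $\N(1,1)$ to the list of rays. Let $P$ consist of
their directions and the vectors $(1,0),(0,1)$. For a ray $\Lambda$
with direction $v$, introduce a tuple of unknown arrays with the rule
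$y_\Lambda(x)=y_\Lambda(x-v)$. Prescribe $y_1$ on $\Lambda\cap C$ and
$y_2$ on the rest of $C$, using the tuples of
Definition~\ref{def:switch}. The finite set $\Lambda\cap C$ contains
the first point of $\Lambda$. Hence $y_\Lambda$ equals $y_1$ on
$\Lambda$ and $y_2$ elsewhere.

Use these arrays to control one switch for each ray. Nesting the
switches gives the following rules for two arrays with values in
$\{0,1\}$:
\[
 U(m,n)=\begin{cases}W(m,n-1),&m=n,\\U(m-1,n),&\text{otherwise},\end{cases}
 \qquad
 W(m,n)=\begin{cases}U(m-1,n),&m=F(n),\\W(m,n-1),&\text{otherwise}.\end{cases}
\]
For $c_0\ge\max(d_1,d_2)$, prescribe $W(c_0,d_2-1)=1$, and let all
other boundary values of $U,W$ be $0$. Put $c_{-1}=d_2-1$, and put
$c_{j+1}=F(c_j)$ for $j\ge0$ as long as this is defined. Then
\[
 U^{-1}(1)=\bigcup_{j\ge0}\{(m,c_j):m\ge c_j\},\qquad
 W^{-1}(1)=\bigcup_{j\ge0}\{(c_j,n):n\ge c_{j-1}\}.
\]
These formulas satisfy the boundary conditions and the rule for $U$.
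They satisfy the rule for $W$ because $F(n)=c_j$ holds exactly when
$j\ge1$ and $n=c_{j-1}$. They therefore give the solution. If the orbit
is finite, all the arrays are semilinear. In every case, the orbit is
$\{m:U(m,m)=1\}$.
\end{proof}

\begin{lemma}\label{lem:valuation}
Let $\ell$ be a prime not dividing $k$. An infinite set of positive
integers with pairwise distinct $\ell$-adic valuations is not automatic.
\end{lemma}
\begin{proof}
Otherwise, pumping a block of $r\ge1$ digits gives distinct elements
$N_0,N_1,\ldots$ of the set with $N_{t+1}=k^rN_t+c$ for a fixed integer
$c$. The map $z\mapsto k^rz+c$ is a permutation modulo each $\ell^e$.
Thus $N_t\equiv N_0\pmod{\ell^e}$ for some $t>0$. If $e$ exceeds the
valuation of $N_0$, these two elements have the same valuation.
\end{proof}

Taking $F(c)=\ell c$ and $\ell\nmid c_0$ gives the second obstruction.

\begin{corollary}\label{cor:switch}
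An algebra with a switch has an elementary recurrence whose solution
is not automatic.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
By Morita's theorem \cite{Morita}, there is a counter machine with
undecidable halting problem in which every configuration has at most
one successor and at most one predecessor. We use an encoding by
primes, as in \cite{Conway}. Assign distinct primes to its states and
counters, and let $M$ be the product of their squares. A code for a
configuration is the product of the prime of its state, the counter
primes raised to the counter values, and any positive cofactor
coprime to $M$.

The residue of $c$ modulo $M$ determines whether $c$ is a code with a
successor. If so, one step multiplies $c$ by a positive rational number
depending only on that residue, and preserves the cofactor. Let $F(c)$
be $\ell$ times the new code, where $\ell\nmid kM$ is a prime so large
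that $F(c)>c$. The function $F$ is injective. Its graph consists of the
rays
\[
 (F(r),r)+\N\,\bigl(F(r+M)-F(r),\,M\bigr),
\]
for $r<M$ in its domain. Given a configuration, choose a large code
$c_0$ not divisible by $\ell$. It lies outside the image of $F$, and
its $j$th iterate has $\ell$-adic valuation $j$. By
Proposition~\ref{prop:orbit} and Lemma~\ref{lem:valuation}, the solution
is automatic exactly when the machine halts.

Now let $G$ be a finite group that is not nilpotent. Write $[z,{}_my]$
for the commutator $[\ldots[[z,y],y],\ldots,y]$ with $m$ occurrences of
$y$. By Zorn's theorem on finite Engel groups \cite[12.3.4]{Robinson},
there are $z,y$ for which none of these commutators is trivial. The
sequence of commutators is eventually periodic. Replacing $z$ by a
later term gives $z\ne1$ and $[z,{}_my]=z$ for some $m\ge1$. Then
$[z_1,{}_mw_1]\,[z_2,{}_mw_2]$ is a switch on $\{1,z\}$, with
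$(w_1,w_2)$ equal to $(y,1)$ or $(1,y)$.
\end{proof}

\section{Proof for algebras without semilattice type}\label{sec:algebras}

\subsection{Traces and their polynomials}\label{sec:traces}

Let $\mu$ be a minimal nonzero congruence of a finite algebra. In this
section, a \emph{class} is a class of $\mu$. Tame congruence theory
provides a set $N$, called a \emph{trace}, which lies in one class and
has at least two elements. We use the following properties
\cite[Theorem~2.8, Chapter~4, Corollary~5.2 and Theorem~5.7]{HM}.
\begin{enumerate}
\item[(T1)] A unary polynomial that maps $N$ into $N$ is constant or
bijective on $N$.
\item[(T2)] If $u\ne u'$ lie in one class, some unary polynomial
$\varphi$ maps that class into $N$ and satisfies
$\varphi(u)\ne\varphi(u')$.
\item[(T3)] Consider the operations induced on $N$ by the polynomials
that preserve it. Either each depends on at most one variable, or they
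are the polynomials of a vector space over a finite field, or of a
two-element Boolean algebra, lattice or semilattice. These are the five
types. The characteristic in the affine type is that of the field.
\item[(T4)] In the unary and affine types, $\mu$ is abelian. This means
that $g(u,w)=g(u,w')$ implies $g(u',w)=g(u',w')$, for every polynomial
$g$ and all tuples with $u\mathrel\mu u'$ and $w\mathrel\mu w'$
componentwise.
\end{enumerate}

By minimality, $N\times N$ generates $\mu$. Any two elements of a
class $E$ are therefore linked by a chain of sets $\eta(N)\subset E$,
where each $\eta$ is a unary polynomial. So a nonconstant function on
$E$ is nonconstant on some $\eta(N)$. If this function is a polynomial
$\varphi:E\to N$, then $\varphi\eta$ permutes $N$ by (T1). Composing
$\eta$ with a power of $\varphi\eta$ gives the following.
\begin{enumerate}
\item[(T5)] If a unary polynomial $\varphi$ maps a class $E$ into $N$
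and is nonconstant on $E$, some unary polynomial $\eta$ maps $N$ into
$E$ and satisfies $\varphi\eta=\mathrm{id}$ on $N$.
\end{enumerate}

\begin{lemma}\label{lem:local}
Let a polynomial $g$ map a product of classes $E_1\times\cdots\times E_m$
into $N$. In the unary type, its restriction to this product depends
on at most one variable. In the affine type, for $z,r$ in the product,
\begin{equation}\label{eq:additive}
 g(z)-g(r)=\sum_{j=1}^m
 \bigl(g(r_1,\ldots,r_{j-1},z_j,r_{j+1},\ldots,r_m)-g(r)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
In the unary type, suppose $g$ depends on its first two variables.
By (T4), whether two values of one variable give the same result does
not depend on the other variables. Fix $r$ in the product. By (T5),
there are polynomials $\eta_j:N\to E_j$ such that
$g(\eta_1(z_1),\eta_2(z_2),r_3,\ldots,r_m)$ depends on both variables
on $N^2$. This contradicts (T3).

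In the affine type, subtraction on $N$ is induced by a polynomial.
Split the variables into two tuples, fix $w'$, and put
$G(u,w)=g(u,w)-g(u,w')$. Since $G(u,w')=0=G(u',w')$, property (T4)
gives $G(u,w)=G(u',w)$. Thus the effect of changing one variable does
not depend on the others. Changing them one at a time gives
\eqref{eq:additive}.
\end{proof}

\begin{lemma}\label{lem:twins}
Suppose $\mu$ has affine type and the algebra has no switch. Let
$t(z,y)$ be a polynomial, and suppose that $t(\cdot,y_1)$ and
$t(\cdot,y_2)$ both map a class $E$ into $N$. Then their difference is
constant on $E$.
\end{lemma}
\begin{proof}
Put $g(z,y)=t(z,y)-t(z,y_2)$. If $g(\cdot,y_1)$ is nonconstant on $E$,
then (T5) gives $\eta$ with $g(\eta(z),y_1)=z$ and $g(\eta(z),y_2)=0$
on $N$. The polynomial $g(\eta(z_1),y)-g(\eta(z_2),y)+z_2$ is then a
switch on any two elements of $N$.
\end{proof}

\subsection{Necessity and the inductive setting}

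The implication $\mathrm{(a)}\Rightarrow\mathrm{(b)}$ in
Theorem~\ref{thm:algebras} is immediate. Condition (b) passes to
quotients, since we can lift the rules and boundary values and then
project the solution. By Corollary~\ref{cor:switch}, it excludes a
switch in any quotient. Suppose a quotient has a trace of affine type
and characteristic $q$. Addition on this trace, with a constant
nonzero boundary value $g$, produces the array $\binom{m+n}mg$.
Lemma~\ref{lem:pascal} shows that $k$ is a power of $q$. This proves
$\mathrm{(b)}\Rightarrow\mathrm{(c)}$ for every finite algebra.

We prove $\mathrm{(c)}\Rightarrow\mathrm{(a)}$ by induction on $|A|$.
The case $|A|=1$ is trivial, and the hypotheses pass to quotients.
Choose a minimal nonzero congruence $\mu$ and a trace $N$. In the
Boolean and lattice types, $(z_1\wedge w_1)\vee(z_2\wedge w_2)$ would
be a switch. Hence $\mu$ has unary or affine type.

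Fix a recurrence, and let $E(\nu)$ be the class of $a(\nu)$. This is
automatic by induction. By (T2), it suffices to prove the following
for each class $E$ and each of the finitely many polynomial maps
$\varphi:E\to N$:
\begin{equation}\label{eq:goal}
 \varphi(a(\nu))\text{ is automatic on the interior nodes with }
 E(\nu)=E.
\end{equation}

Choose a representative of each class. Let $r(\nu)$ be the
representative of $E(\nu)$ at interior nodes, and let $r(\nu)=a(\nu)$
at boundary nodes. For an interior node $\nu=(i,x)$, put
$f_\nu=f_i(\,\cdot\,,b(x))$. Its arguments are indexed by the edges
leaving $i$, and it maps $\prod_eE(\nu e)$ into $E(\nu)$. Put
\[
 \hat r(\nu)=f_\nu\bigl((r(\nu e))_e\bigr)\in E(\nu).
\]
Both $r$ and $\hat r$ are automatic.

For a walk $\omega$, define a polynomial $t_\omega(z,y)$ by nesting
the rules along $\omega$. The empty walk gives $z$. If $e$ leaves $i$,
then $t_{e\omega}$ is $f_i$ with $t_\omega$ in the argument $e$ and a
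new variable in every other argument, including those for $b$. The
tuple $y$ lists these \emph{side variables}.

\subsection{The unary type}

We follow the one argument on which a value depends.

\textit{The walker.}
Its states are the triples $(i,E,\varphi)$, where $E$ is a class and
$\varphi:E\to N$ is a nonconstant polynomial map. At $\nu=(i,x)$ it
stops if $E\ne E(\nu)$. Otherwise Lemma~\ref{lem:local} applies to
$\varphi f_\nu$ on $\prod_eE(\nu e)$. If this function is constant, or
depends only on an argument $e$ for which $\nu e$ is a boundary node,
the walker stops. In that case $\varphi(a(\nu))=\varphi(\hat r(\nu))$.
In the remaining case,
\begin{equation}\label{eq:move}
 \varphi f_\nu(z)=\psi(z_e)\qquad
 \text{for all }z\in\textstyle\prod_{e'}E(\nu e'),
\end{equation}
with a unique edge $e$ and a nonconstant polynomial map
$\psi:E(\nu e)\to N$. The walker follows $e$ to its endpoint $j$ and
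enters the state $(j,E(\nu e),\psi)$.

This walker is automatic, and each move preserves the value
$\varphi(a(\nu))$. By Theorem~\ref{thm:walker}, assertion
\eqref{eq:goal} follows once we show that it is sorted.

\textit{Routes can be realized by side variables.}
For each transition, take the values of the other arguments at one
node where it occurs. Composing \eqref{eq:move} along a route gives the
following fact. If a route from $(i,E,\varphi)$ to $(j,E',\psi)$ has
word $\omega$, there is a tuple $y$ with
\begin{equation}\label{eq:route}
 t_\omega(z,y)\in E,\qquad \varphi(t_\omega(z,y))=\psi(z)
 \qquad(z\in E').
\end{equation}

\textit{An unsorted fork gives a switch.}
Suppose $\xi_1,\xi_2$ is a fork at $\sigma=(i,E,\varphi)$, with words
$ue_1,ue_2$, such that $\xi_1\to\xi_2$ and $\xi_2\to\xi_1$. Let $\rho_1$
be a closed run beginning with $\xi_1$ that has a rearrangement
beginning with $\xi_2$. Write the word of this rearrangement as
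$ue_2\omega_2$. Likewise, let $\rho_2$ begin with $\xi_2$ and have a
rearrangement beginning with $\xi_1$, with word $ue_1\omega_1$.
Let $f$ be the rule at the end of $u$, and form
\[
 t(z_1,z_2,y)=t_u\bigl(f(\ldots,t_{\omega_1}(z_1),\ldots,
                       t_{\omega_2}(z_2),\ldots)\bigr).
\]
The two displayed inputs of $f$ occupy the arguments $e_1,e_2$.
All side variables and all other arguments of $f$ are distinct
variables, listed in $y$.

Let $\nu$ be the first node of $\rho_1$. We choose values $y_1$ in
three parts.
\begin{itemize}
\item The side variables of $t_u$ and the other arguments of $f$
receive the actual values of $a$ and $b$ along the path $u$ from $\nu$.
\item The side variables of $t_{\omega_2}$ receive the actual values
along the path $\omega_2$ from $\nu ue_2$. This path ends at the last
node of $\rho_1$, whose value lies in $E$. Since $\mu$ is a congruence,
$t_{\omega_2}(z_2)\in E(\nu ue_2)$ for every $z_2\in E$.
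\item The last state of $\xi_1$ has the form $(j,E(\nu ue_1),\psi)$.
The rearrangement of $\rho_2$ contains a route from this state to
$\sigma$ with word $\omega_1$. Choose the side variables of
$t_{\omega_1}$ by \eqref{eq:route}. For $z_1\in E$, we then have
$t_{\omega_1}(z_1)\in E(\nu ue_1)$ and
$\psi(t_{\omega_1}(z_1))=\varphi(z_1)$.
\end{itemize}
For $z_1,z_2\in E$, all arguments of $f$ and of the rules along $u$
now lie in their actual classes. Apply \eqref{eq:move} to the initial
moves $\xi_1$ of $\rho_1$. It gives
\[
 \varphi(t(z_1,z_2,y_1))=\psi(t_{\omega_1}(z_1))=\varphi(z_1).
\]
Exchanging the two indices gives a tuple $y_2$, for the same polynomial
$t$, with $\varphi(t(z_1,z_2,y_2))=\varphi(z_2)$. Take $\eta$ as in
(T5). Then $\varphi(t(\eta(z_1),\eta(z_2),y))$ is a switch on any two
elements of $N$. This contradicts (c), so the walker is sorted.

\subsection{The affine type}

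Let $p$ be the characteristic of $\mu$. By (c), the base $k$ is a power
of $p$. We express the solution as a sum over paths.

Let $F_{\nu,e}(z)$ be $f_\nu$ with $z$ in the argument $e$ and
$r(\nu e')$ in each other argument $e'$. It maps $E(\nu e)$ into
$E(\nu)$. For a path $\omega$ from $\nu$, let $F_{\nu,\omega}$ be the
composition of these maps along $\omega$. It maps $E(\nu\omega)$ into
$E(\nu)$ and has the form $t_\omega(\cdot,y)$. If a unary polynomial
$\varphi$ maps $E(\nu)$ into $N$, then \eqref{eq:additive} gives
\[
 \varphi(a(\nu))-\varphi(\hat r(\nu))
 =\sum_e\bigl(\varphi F_{\nu,e}(a(\nu e))
             -\varphi F_{\nu,e}(r(\nu e))\bigr).
\]
A term vanishes if $\nu e$ is a boundary node. Induction, applied to
the other nodes $\nu e$ and the polynomials $\varphi F_{\nu,e}$, yields
\begin{equation}\label{eq:pathsum}
 \varphi(a(\nu))-\varphi(r(\nu))
 =\sum_{\omega}\bigl(\varphi F_{\nu,\omega}(\hat r(\nu\omega))
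                   -\varphi F_{\nu,\omega}(r(\nu\omega))\bigr),
\end{equation}
where $\omega$ ranges over all paths from $\nu$.

Let $\Theta(e)$ be the set of all maps $t_e(\cdot,y):A\to A$. Extend
$\Theta$ to a morphism into the finite monoid of sets of maps, under
composition. Since the side variables are distinct, $\Theta(\omega)$
is the set of all maps $t_\omega(\cdot,y)$. Let $u,u'$ lie in one
class. By Lemma~\ref{lem:twins} for $\varphi t_\omega$, the difference
$\varphi F(u)-\varphi F(u')$ is the same for every $F\in\Theta(\omega)$
such that $\varphi F$ maps that class into $N$. Denote it by
$\Delta_\varphi(\Theta(\omega),u,u')$, and set $\Delta_\varphi=0$ on
the triples that do not arise in this way. Equation~\eqref{eq:pathsum}
becomes
\[
 \varphi(a(\nu))=\varphi(r(\nu))
   +\sum_{M,u,u'}n_{M,u,u'}(\nu)\,\Delta_\varphi(M,u,u').
\]
Here $n_{M,u,u'}(\nu)$ counts the paths $\omega$ from $\nu$ with
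$\Theta(\omega)=M$, $\hat r(\nu\omega)=u$ and $r(\nu\omega)=u'$.
These numbers matter only modulo $p$, and their residues are automatic
by Lemma~\ref{lem:paths}(ii). This proves \eqref{eq:goal} and completes
the proof of Theorem~\ref{thm:algebras}.

\section{Algebras with a Mal'cev polynomial}\label{sec:malcev}

A congruence $\mu$ is \emph{central} if $t(u,y)=t(u,y')$ implies
$t(u',y)=t(u',y')$, for every polynomial $t$, every pair
$u\mathrel\mu u'$ and arbitrary tuples $y,y'$. An algebra is
\emph{nilpotent} if it has a chain of congruences $\theta_j$ from
equality to the full relation such that $\theta_{j+1}/\theta_j$ is
central in $A/\theta_j$. In the presence of a Mal'cev polynomial,
nilpotence passes to quotients \cite{FM}.

\begin{proof}[Proof of Corollary~\ref{cor:malcev}]
Let $\mu$ be a minimal nonzero congruence of a quotient of $A$, with
trace $N$. By (T2) and (T1), some polynomial $\varphi$ maps the class
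containing $N$ into $N$ and fixes $N$ pointwise. Then $\varphi\md$ is
a Mal'cev operation on $N$, so the type is affine or Boolean. Thus
Theorem~\ref{thm:algebras} applies, and it remains to interpret (c).

\textit{A nilpotent algebra has no switch.}
Given a switch, choose $j$ with $(0,1)\in\theta_{j+1}\setminus\theta_j$.
We have $s(0,0,y_1)=s(0,0,y_2)$. Centrality makes $s(1,0,y_1)=1$ and
$s(1,0,y_2)=0$ congruent modulo $\theta_j$, a contradiction. Hence no
quotient of a nilpotent Mal'cev algebra has a switch.

\textit{Absence of switches gives nilpotence.}
Suppose no quotient has a switch. Every $\mu$ as above then has affine
type. Let $t(u,y)=t(u,y')$ and $u\mathrel\mu u'$. The elements
$t(u',y)$ and $t(u',y')$ lie in one class. For any polynomial $\varphi$
mapping that class into $N$, Lemma~\ref{lem:twins} shows that
$\varphi t(\cdot,y)-\varphi t(\cdot,y')$ is constant on the class of
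$u$. It vanishes at $u$, hence at $u'$. By (T2), $t(u',y)=t(u',y')$.
So $\mu$ is central, and any maximal chain of congruences shows that
$A$ is nilpotent.

\textit{The primes are the prime divisors of $|A|$.}
Keep the same assumption, and let $\mu$ have characteristic $p$. Let
$E$ be the class of an element $o$. Put
$\Phi(u)=(\varphi(u)-\varphi(o))_\varphi$ for $u\in E$, where $\varphi$
ranges over the polynomial maps $E\to N$. This map is injective by
(T2). Equation~\eqref{eq:additive} for $\varphi\md$ at $(o,o,o)$ gives
$\Phi(\md(u,o,u'))=\Phi(u)+\Phi(u')$. Its image is therefore a
$p$-group, and $|E|$ is a power of $p$.

The polynomial $t(z,y)=\md(\md(z,o,y),y,o)$ satisfies $t(o,y)=o$ for
all $y$. Centrality gives $t(u,o')=t(u,o)=u$ for $u\in E$ and any $o'$.
Hence $u\mapsto\md(u,o,o')$ injects $E$ into the class of $o'$. All
classes thus have the same size, a nontrivial power of $p$. Following
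maximal chains of congruences shows that the primes of $A$ are exactly
the prime divisors of $|A|$.
\end{proof}

\section{Proof for arbitrary finite semigroups}\label{sec:semigroups}

In Theorem~\ref{thm:semigroups}, (a) implies (b). If a subgroup has an
element $g$ of prime order $q$, the boundary value $g$ gives the array
$g^{\binom{m+n}m}$. So (b) implies (c), by Cauchy's theorem and
Lemma~\ref{lem:pascal}. We now assume (c) and prove (a).

\subsection{Reduction to a minimal ideal}

Adjoining a zero preserves (c). We may therefore induct on $|S|$ among
semigroups with zero, the case $S=\{0\}$ being trivial. Write $S^1$ for
$S$ with an identity adjoined. Each rule is a product. We give each
occurrence of an unknown its own edge, discard unused arguments, and
order the edges as they occur in the product.

Let $J$ be a minimal nonzero ideal. The quotient $S/J$, which collapses
$J$ to zero, is smaller and satisfies (c). By induction, the set
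\[
 T=\{\nu\text{ interior}:a(\nu)\in J\}
\]
is automatic, and so are the values of $a$ outside $T$. Since $J$ is an
ideal,
\begin{equation}\label{eq:upward}
 \nu e\in T\quad\Longrightarrow\quad\nu\in T.
\end{equation}
For $\nu\in T$, list the nodes $\nu e$ that belong to $T$ as
$\nu_1,\ldots,\nu_r$, in the order of their edges. Collecting the other
factors gives
\begin{equation}\label{eq:factors}
 a(\nu)=u_0\,a(\nu_1)\,u_1\cdots a(\nu_r)\,u_r.
\end{equation}
The number $r$, the corresponding edges and the elements $u_j\in S^1$
are automatic functions of $\nu$. If $r=0$, then $a(\nu)=u_0$.

\begin{lemma}\label{lem:first}
Suppose a walker moves only from nodes in $T$, and always along the
first edge that leads to $T$. Then it is sorted. The same holds with
the last edge in place of the first.
\end{lemma}
\begin{proof}
Let $\xi_1\to\xi_2$ for a fork with words $ue_1,ue_2$, as witnessed by
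a closed run from $\nu$. The run ends in $T$, so its rearrangement does
too. By \eqref{eq:upward}, every node of the rearrangement is in $T$.
In particular $\nu ue_2\in T$. The walker chose $e_1$ at $\nu u$, so
$e_1$ precedes $e_2$. The relation $\xi_2\to\xi_1$ would give the
opposite order.
\end{proof}

Suppose first that $J^2=\{0\}$. Then $a(\nu)=0$ whenever $r\ge2$.
Use a walker that moves to $\nu_1$ when $r=1$ and otherwise stops.
Its state records the accumulated left and right factors in $S^1$.
The value at its last node is known, and these factors then give the
value at its first node. Lemma~\ref{lem:first} and
Theorem~\ref{thm:walker} make $a$ automatic.

\subsection{Rees coordinates}

If $J^2\ne\{0\}$, then $J$ is $0$-simple. By the Rees theorem
\cite[Chapter~3]{Howie}, its nonzero elements are triples
$(\iota,g,\lambda)$, where $g$ ranges over a group $G$ isomorphic to a
subgroup of $S$. Multiplication is
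\[
 (\iota,g,\lambda)(\iota',g',\lambda')=
 \begin{cases}
 (\iota,g\pi_{\lambda\iota'}g',\lambda'),&\pi_{\lambda\iota'}\ne0,\\
 0,&\pi_{\lambda\iota'}=0,
 \end{cases}
\]
for a nonzero matrix $\pi$ over $G\cup\{0\}$. We call $\iota$ and
$\lambda$ the left and right indices.

Choose an entry $\pi_0=\pi_{\lambda_0\iota_0}\ne0$. For $u\in S^1$, the
element $u(\iota,1,\lambda_0)$ is fixed by right multiplication by
$(\iota_0,\pi_0^{-1},\lambda_0)$. It is therefore $0$ or has the form
$(\iota',\gamma,\lambda_0)$. Multiplying by
$(\iota_0,\pi_0^{-1}g,\lambda)$ shows that $u(\iota,g,\lambda)$ is,
respectively, $0$ or $(\iota',\gamma g,\lambda)$. The case that occurs,
and the values $\iota',\gamma$, depend only on $u$ and $\iota$. The
symmetric statement holds on the right. This has two consequences.
\begin{enumerate}
\item[(R1)] For $w\in J$, a nonzero element of $wS^1$ has the left
index of $w$. A nonzero element of $S^1w$ has the right index of $w$.
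\item[(R2)] Let $w_j=(\iota_j,g_j,\lambda_j)$. Whether
$u_0w_1u_1\cdots w_ru_r$ vanishes depends only on the $u_j$ and the
indices. If it does not vanish, its group coordinate is
$\gamma_0g_1\gamma_1\cdots g_r\gamma_r$, where the $\gamma_j\in G$
depend only on the same data.
\end{enumerate}
We compute the indices, the zeros and the group coordinate in turn.

\textit{The indices.}
Use the walker that moves to $\nu_1$ until $r=0$, recording the product
of the factors $u_0$. By Lemma~\ref{lem:first},
Theorem~\ref{thm:walker} and \eqref{eq:factors}, it gives an automatic
function $w:T\to J$ with $a(\nu)\in w(\nu)S^1$. By (R1), this determines
the left index of $a(\nu)$ whenever $a(\nu)\ne0$. The walker that moves
to $\nu_r$ determines the right index. Thus there is an automatic
function $\hat a:T\to J\setminus\{0\}$ that has the same two indices
as $a$ wherever $a$ is nonzero.

\textit{The zeros.}
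Consider the automatic set
\[
 Z_0=\{\nu\in T:u_0\,\hat a(\nu_1)\,u_1\cdots\hat a(\nu_r)\,u_r=0\}.
\]
We claim that $a(\nu)=0$ at an interior node if and only if some path
from $\nu$ ends in $Z_0$. At a node of $Z_0$, either some $a(\nu_j)$ is
zero or (R2) applies to \eqref{eq:factors}. In both cases its value is
zero. A zero propagates to the start of any path ending there.
Conversely, start at a zero and follow edges to interior zeros for as
long as possible. At the last node all $a(\nu_j)$ are nonzero, so (R2)
puts that node in $Z_0$. By Lemma~\ref{lem:paths}(i), the set $Z$ of
interior zeros is automatic.

\textit{The group coordinate.}
For $\nu\in T\setminus Z$, the nodes $\nu_j$ also lie in $T\setminus Z$.
By (R2), the group coordinate of $a$ satisfies
\[
 g(\nu)=\gamma_0\,g(\nu_1)\,\gamma_1\cdots g(\nu_r)\,\gamma_r,
\]
with automatic coefficients. For $r=0$, the coefficient $\gamma_0$ is
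the group coordinate of $u_0$. We turn this into a recurrence of fixed
shape. If $e_1,\ldots,e_m$ are all the edges leaving the vertex of an
interior node $\nu$, set
\[
 \tilde g(\nu)=\beta_0(\nu)\,\tilde g(\nu e_1)\,\beta_1(\nu)\cdots
               \tilde g(\nu e_m)\,\beta_m(\nu),
\]
with boundary value $1$. For $\nu\in T\setminus Z$, take
$\beta_0=\gamma_0$, and let $\gamma_j$ be the coefficient that follows
$\tilde g(\nu_j)$. All other coefficients, at all nodes, equal $1$.

Induction using \eqref{eq:upward} gives $\tilde g=1$ outside $T$, and
then $\tilde g=g$ on $T\setminus Z$. By (c), either $G$ is trivial or
it is a $p$-group and $k$ is a power of $p$. Corollary~\ref{cor:malcev}
makes $\tilde g$ automatic. The set $Z$, the indices and the group
coordinate determine $a$ on $T$. This completes the proof of
Theorem~\ref{thm:semigroups}.

\begin{proof}[Proof of Corollary~\ref{cor:words}]
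Let $S$ be the syntactic monoid of $L$. If $S$ preserves
$k$-automaticity, the images of the words $W_i(x)$ in $S$ are automatic,
and they determine membership in $L$. Conversely, any recurrence over
$S$ lifts to words. The image of a word $W$ is determined by the tests
$uWv\in L$ for finitely many pairs $u,v$, and the words $uW_i(x)v$ can
be added as unknowns. So the property in the corollary holds in base
$k$ exactly when $S$ preserves $k$-automaticity.

All subgroups of $S$ are $p$-groups exactly when $L$ is definable in
the stated logic \cite{STT}. They are all trivial exactly when $L$ is
star-free \cite{Schutzenberger}. Now apply Theorem~\ref{thm:semigroups}.
\end{proof}

\section{Further questions}\label{sec:questions}

For algebras with semilattice type, other than semigroups, we have only
proved that condition (c) of Theorem~\ref{thm:algebras} is necessary.
It is not sufficient. Adjoin an absorbing element $\infty$ to
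$(\Z/q\Z,+)$, with $q$ prime, and add an operation with $x\wedge x=x$
and $x\wedge y=\infty$ for $x\ne y$. This algebra is simple. It has no
switch on two residues, since a polynomial is affine wherever its value
is finite. It has no switch on a pair containing $\infty$, since
$\infty$ is absorbing. It is not abelian, so its type is the
semilattice type and it has no primes. Nevertheless it produces
Pascal's triangle modulo $q$. The same construction hides any partial
algebra inside an algebra of semilattice type. Is it decidable whether
an arbitrary finite algebra preserves $k$-automaticity? Finite
semirings are a natural next class to classify.

Theorem~\ref{thm:undecidable} concerns individual recurrences. Over a
finite $p$-group they are all $p$-automatic, and over a group that is
not nilpotent their $p$-automaticity is undecidable. We do not know
whether it is decidable over the remaining nilpotent groups.

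The proof of Theorem~\ref{thm:walker} uses Ramsey's theorem, so the
automata obtained from it are very large. It remains to find reasonable
bounds on their number of states, even for aperiodic semigroups in
dimension two.

\end{document}
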